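\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathbf}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{Modulo Quantization Coding Achieves the Zero-Error Helper Capacity of Every Modulo-Additive Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the zero-error capacity of the modulo-additive noise channel with a rate-limited helper that observes the noise but not the message. Lapidoth and Yan found this capacity when feedback is available, and without feedback when the alphabet size is prime. They left composite alphabet sizes open. We show that for every alphabet size $A$, noise support $S$, and help rate $R_h \ge 0$, the capacity without feedback is $\min\{\log A,\ \log (A/|S|) + R_h\}$, whether the help goes to the decoder or to the encoder. Hence feedback never increases it. The result holds over every finite abelian group and extends to stationary noise with memory. The code splits each symbol into digits by modulo quantization (MQ) and hashes each digit sequence linearly. The right hash rates depend on the noise realization, which the encoder does not know under decoder assistance. We therefore superpose hashes at many time scales, at no cost in rate, so that the decoder can extract whichever one it needs. For encoder assistance, MQ coding also yields the exact reliability function, which is the sphere-packing exponent shifted by $R_h$ even below the critical rate.
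\end{abstract}

\section{Introduction}

Consider the channel $Y = X+Z$ over the integers modulo $5$, with noise taking the values $0$, $1$, and $2$. Any two input sequences can produce the same output, so the zero-error capacity is zero.

Now add a helper that observes the noise sequence and describes it to the decoder with a number of bits that is sublinear in the blocklength. Lapidoth and Yan \cite{LY} showed that the zero-error capacity jumps to $\log(5/3)$. This is remarkable for two reasons. The help has zero rate and does not depend on the message. Moreover, $\log(5/3)$ is the volume bound, the rate one would obtain if translates of the set of noise sequences tiled the output space.

Next, keep the same noise but work modulo $4$. The volume bound becomes $\log(4/3)$. The result for prime alphabets rests on linear codes over a field, and linear codes over $\mb Z_4$ achieve no positive rate on this channel with zero-rate decoder assistance (Remark~\ref{rem:group}). Whether the volume bound is achievable for every composite alphabet size is the question left open in \cite{LY}.

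This paper answers the question affirmatively. The starting point is the modulo quantization (MQ) coding of Guo, Draper, and Yu \cite{GDY}. Its key property is that when two signals differ by a multiple of the quantization step, their MQ outputs differ by an amount that does not depend on the component they share. In \cite{GDY} this property cancels a common Gaussian noise. Here it cancels the codeword, so that a helper who does not know the message can still tell which noise sequences the decoder might confuse.

\subsection{Related Work}

Zero-error capacity was introduced by Shannon \cite{Shannon}. Without help it is notoriously hard to compute, even for additive noise on $\{0,1\}$, where the case of $\mb Z_5$ required Lov\'asz's theta function \cite{Lovasz}. List decoding achieves the volume bound \cite{Elias}, but a helper that does not know the message cannot in general point to the correct entry of the list.

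The Shannon capacity of additive noise channels with a helper was found by Bross, Lapidoth, and Marti \cite{BLM} for decoder assistance and by Lapidoth and Marti \cite{LM} for encoder assistance. We use their device of concentrating the help on part of the block. Merhav \cite{Merhav} derived upper and lower bounds on the error exponent with encoder assistance, with a gap between them.

The closest work is \cite{LY}. It determines the zero-error helper capacity with feedback for all alphabet sizes, and without feedback for prime sizes. For the remaining sizes it gives upper and lower bounds and a condition for positivity. The converse in our zero-error theorems is theirs. Our contribution is the matching achievability.

Several ingredients of the construction are classical. Coding digit by digit is the multilevel coding of Imai and Hirakawa \cite{IH}. Our bound on linear hashes is the list-decoding argument of Zyablov and Pinsker \cite{ZP}. Linking neighboring blocks so that one code serves several channels is in the spirit of universal polar codes \cite{HU}, and of the zero-error theorems for finite families of graphs in \cite{GKV,Simonyi}. Here, however, the code that is needed can change arbitrarily along the block. We handle this by finding a scale at which the noise looks homogeneous, by an argument of the kind used in the regularity lemma for words \cite{APP}.

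\subsection{Main Contributions}

We first construct a multilevel MQ code that meets the volume bound for any set of noise sequences with a known \emph{profile}. The profile records how the uncertainty of the noise is divided among its digits.

The main step removes the need to know the profile. We add together the syndromes of many MQ codes, each designed for its own profile and time scale. The sum is no longer than one of its terms, yet the decoder can isolate any term by decoding the block in a suitable order. This gives the zero-error capacity with decoder assistance for every finite abelian group (Theorem~\ref{thm:dec}).

We then obtain the same capacity with encoder assistance (Theorem~\ref{thm:enc}), and extend both results to noise with memory (Corollary~\ref{cor:memory}). Finally, we determine the reliability function with encoder assistance (Theorem~\ref{thm:exp}), which closes the gap in \cite{Merhav} for modulo-additive channels with fixed-rate help.

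\subsection{Paper Organization and Notation}

Section~\ref{sec:mq} defines modulo quantization on a finite abelian group. Sections~\ref{sec:dec} and~\ref{sec:enc} treat decoder and encoder assistance, Section~\ref{sec:memory} treats noise with memory, and Section~\ref{sec:concl} concludes.

Logarithms are binary, $t^+=\max\{t,0\}$, and $\mb F_p$ is the field with $p$ elements. For a sequence $x$ and an interval $I$ of positions, $x_I$ is the restriction of $x$ to $I$. We write $H(\cdot)$ for entropy, $\mathsf{KL}(\cdot\|\cdot)$ for relative entropy, and $\hat H(z)$ for the entropy of the empirical distribution of $z$. Inequalities between vectors are coordinatewise, and $\|\cdot\|$ is the Euclidean norm.

\section{Modulo Quantization}
\label{sec:mq}

The $(\Delta,k)$-modulo quantizer of \cite{GDY} maps $x$ to $\lfloor x/\Delta\rfloor \bmod k$. Write $A=p_1\cdots p_L$ as a product of primes, not necessarily distinct. An element $x$ of $\mb Z_A=\{0,\dots,A-1\}$ is determined by the $L$ outputs
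\begin{equation}
\label{eq:digits}
d_\ell(x)=\left\lfloor \frac{x}{\Delta_\ell}\right\rfloor \bmod p_\ell,\qquad \Delta_\ell=p_1\cdots p_{\ell-1},
\end{equation}
which we call its \emph{digits}.

The same operation is available in any abelian group $G$ of order $A$. Fix a chain of subgroups
\[
G=G_0\supset G_1\supset\cdots\supset G_L=\{0\}
\]
in which $G_{\ell-1}/G_\ell$ has prime order $p_\ell$, and fix $g_\ell\in G_{\ell-1}\setminus G_\ell$. Reducing modulo $G_1,G_2,\dots$ in turn shows that each $x\in G$ has a unique expansion $x=\sum_\ell d_\ell(x)g_\ell$ with $0\le d_\ell(x)<p_\ell$. For $G=\mb Z_A$ and $g_\ell=\Delta_\ell$ this is \eqref{eq:digits}. We apply $d_\ell$ to sequences symbol by symbol, and regard it as a map $G^n\to\mb F_{p_\ell}^n$.

Because of carries, $d_\ell$ is not additive in general. It does preserve offsets in the following sense, which is the group version of \cite[Lemma~1]{GDY}.

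\begin{lemma}
\label{lem:mq}
Let $x,x'\in G^n$ and $1\le\ell\le L$.

(a) The first $\ell$ digit sequences of $x$ and $x'$ agree if and only if $x-x'\in G_\ell^n$.

(b) If $x-x'\in G_{\ell-1}^n$, then $d_\ell(x)-d_\ell(x')=d_\ell(x-x')$ in $\mb F_{p_\ell}^n$.
\end{lemma}

\begin{IEEEproof}
It suffices to take $n=1$. The sums $\sum_{i\le\ell}a_ig_i$ with $0\le a_i<p_i$ represent each coset of $G_\ell$ exactly once, which gives (a). In (b) the first $\ell-1$ digits cancel by (a), so $x-x'\equiv(d_\ell(x)-d_\ell(x'))g_\ell$ modulo $G_\ell$. Also $x-x'\equiv d_\ell(x-x')g_\ell$, and $g_\ell$ has order $p_\ell$ modulo $G_\ell$.
\end{IEEEproof}

\section{Modulo-Additive Channel with Decoder Assistance}
\label{sec:dec}

\subsection{Channel Model}

Let $G$ be an abelian group of order $A\ge2$. The channel is $Y_i=X_i+Z_i$, where the $Z_i$ are i.i.d.\ with law $Q_Z$ and independent of the message. Let $S$ be the support of $Q_Z$, and put
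\[
h=\log|S|.
\]
We assume $h>0$, since otherwise the channel is noiseless. There is no feedback.

A code of blocklength $n$ has a finite message set $\mc M$ and a helper $\tau:G^n\to\mc T$, which maps the noise sequence $z$ to a \emph{label} $t=\tau(z)$. With \emph{decoder assistance}, the input is $x(m)$ and the decoder sees $(y,t)$. With \emph{encoder assistance}, the input is $x(m,t)$ and the decoder sees only $y$. The code is \emph{zero-error} if decoding is correct for all $m\in\mc M$ and all $z\in S^n$.

A sequence of codes has rate at least $R$ and help rate at most $R_h$ if
\[
\liminf_{n\to\infty}\tfrac1n\log|\mc M|\ge R,\qquad \limsup_{n\to\infty}\tfrac1n\log|\mc T|\le R_h .
\]
Thus $R_h=0$ allows $o(n)$ bits of help. The suprema of the rates of zero-error codes in the two settings are denoted $C_{0,\sf dec}(R_h)$ and $C_{0,\sf enc}(R_h)$.

\subsection{Known Capacity Bounds}

Define the volume bound
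\begin{equation}
C^*(R_h)=\log A-(h-R_h)^+=\min\left\{\log A,\ \log\frac{A}{|S|}+R_h\right\}.
\end{equation}
It is shown in \cite{LY} that $C^*(R_h)$ is the zero-error capacity over $\mb Z_A$ with feedback, and also without feedback when $A$ is prime. We include the short converse in the form that we need.

\begin{proposition}
\label{prop:count}
With either kind of assistance, at most $A^n|\mc T|$ pairs $(m,z)\in\mc M\times G^n$ are decoded correctly. Both $C_{0,\sf dec}(R_h)$ and $C_{0,\sf enc}(R_h)$ are at most $C^*(R_h)$.
\end{proposition}

\begin{IEEEproof}
If $(m,z)$ is decoded correctly, then $(y,t)$ determines $m$, hence the input, and hence $z$. This proves the first claim. A zero-error code therefore has $|\mc M||S|^n\le A^n|\mc T|$. Fixing one noise sequence shows that also $|\mc M|\le A^n$.
\end{IEEEproof}

\begin{remark}
\label{rem:group}
Group codes do not achieve this bound in general. Let $G=\mb Z_4$ and $S=\{0,1,2\}$, and let the codebook $\mc C$ be a subgroup of $G^n$. The kernel and the image of the map $x\mapsto2x$ on $\mc C$ both lie in $\mc C'=\mc C\cap\{0,2\}^n$, so $|\mc C|\le|\mc C'|^2$. Any distinct $z,z'\in\mc C'$ are both codewords and noise sequences, and $z+z'=z'+z$, so they need different labels. The rate is therefore at most $2R_h$, whereas $C^*(0)=\log(4/3)$.
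\end{remark}

\subsection{MQ Coding}

We describe codes by their syndromes. Let $B\subseteq G^n$. A syndrome map $\sigma:G^n\to\Sigma$ and a label map $\tau:B\to\mc T$ are said to \emph{resolve} $B$ if, for $x\in G^n$ and $z\in B$, the triple
\[
\big(x+z,\ \sigma(x),\ \tau(z)\big)
\]
determines $z$. The largest fiber of $\sigma$ is then a codebook with at least $A^n/|\Sigma|$ codewords. With decoder assistance, it corrects every noise sequence in $B$.

Define the \emph{profile} $c(z;B)\in\mb R^L$ of $z\in B$ by
\begin{equation}
\label{eq:profile}
c_\ell(z;B)=\log\frac{|B\cap(z+G_{\ell-1}^n)|}{|B\cap(z+G_\ell^n)|}.
\end{equation}
Its coordinates are nonnegative, and their sum telescopes to $\log|B|$. For a nonnegative vector $b\in\mb R^L$, let
\[
B[b]=\{z\in B: c(z;B)\le b\}.
\]
We resolve $B[b]$ by spending about $b_\ell$ syndrome bits on the $\ell$-th digit sequence. The required linear hashes are supplied by the next lemma, proved in Appendix~\ref{app:hash}.

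\begin{lemma}
\label{lem:hash}
Let $p$ be prime, $\beta\ge0$, and $r=\lceil\sqrt n\rceil$. Consider a family of subsets of $\mb F_p^n$, each of size at most $2^\beta$, whose sizes sum to at most $A^n$. There is a matrix $\mf H\in\mb F_p^{k\times n}$ with $p^k\le p\,2^\beta A^r$ such that $|\{f\in F:\mf Hf=s\}|\le p^r$ for every $F$ in the family and every $s\in\mb F_p^k$.
\end{lemma}

\begin{proposition}
\label{prop:mq}
For every nonempty $B\subseteq G^n$ and every $b\ge0$, the set $B[b]$ is resolved by a pair $(\sigma,\tau)$ with
\begin{equation}
\label{eq:mqsize}
\log|\Sigma|\le\sum_{\ell=1}^L b_\ell+\big(L\lceil\sqrt n\rceil+1\big)\log A,\qquad |\mc T|\le A^{\lceil\sqrt n\rceil}.
\end{equation}
\end{proposition}

\begin{IEEEproof}
Fix $\ell$. For each coset $W$ of $G_{\ell-1}^n$, let
\[
F_W=\{d_\ell(z):z\in B[b]\cap W\}.
\]
By Lemma~\ref{lem:mq}(a), distinct elements of $F_W$ come from distinct cosets of $G_\ell^n$ inside $W$. By \eqref{eq:profile}, each of these cosets holds at least a fraction $2^{-b_\ell}$ of $B\cap W$. Hence $|F_W|\le2^{b_\ell}$. Also $\sum_W|F_W|\le|B|\le A^n$. Let $\mf H_\ell$ be the matrix given by Lemma~\ref{lem:hash} for this family.

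Number the elements of each set $\{f\in F_W:\mf H_\ell f=s\}$ consecutively from $1$. For $z\in B[b]\cap W$, let $\tau_\ell(z)$ be the number given to $d_\ell(z)$ as an element of $F_W$. Put
\[
\sigma(x)=\big(\mf H_\ell\, d_\ell(x)\big)_{\ell=1}^L,\qquad \tau(z)=\big(\tau_\ell(z)\big)_{\ell=1}^L .
\]
Since $\prod_\ell p_\ell=A$, the bounds \eqref{eq:mqsize} hold.

Suppose that $z,z'\in B[b]$, $x+z=x'+z'$, $\sigma(x)=\sigma(x')$, and $\tau(z)=\tau(z')$. We show by induction that $z-z'\in G_\ell^n$ for all $\ell$. This is trivial for $\ell=0$. If it holds for $\ell-1$, then $z$ and $z'$ lie in one coset $W$ of $G_{\ell-1}^n$, and Lemma~\ref{lem:mq}(b) gives
\[
d_\ell(z)-d_\ell(z')=d_\ell(z-z')=d_\ell(x'-x)=d_\ell(x')-d_\ell(x).
\]
The matrix $\mf H_\ell$ annihilates the right-hand side. So $d_\ell(z)$ and $d_\ell(z')$ belong to the same numbered set, and they carry the same number. They are therefore equal, and $z-z'\in G_\ell^n$. At $\ell=L$ we obtain $z=z'$.
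\end{IEEEproof}

For $B=S^n$ the cardinalities in \eqref{eq:profile} factor over the positions. Hence $c(z;S^n)=n\,\pi(z)$, where
\begin{equation}
\label{eq:pi}
\pi(z)=\frac1n\sum_{i=1}^n c(z_i;S),\qquad \pi(z)\ge0,\qquad\sum_{\ell=1}^L\pi_\ell(z)=h .
\end{equation}
We use $\pi$ for sequences of any length, always normalizing by that length.

\begin{remark}
If $A$ is prime, then $L=1$ and every noise sequence has the same profile, so Proposition~\ref{prop:mq} recovers the zero-rate result of \cite{LY}. In the example of Remark~\ref{rem:group}, the all-zero sequence has $\pi=(\log\frac32,1)$ and the all-one sequence has $\pi=(\log3,0)$. One choice of $b$ that covers both costs $\log6$ bits per symbol, while the volume bound allows only $\log3$. The helper can report the profile to the decoder, but the encoder must choose its codeword without it.
\end{remark}

\subsection{Superposed MQ Coding}

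We now build one syndrome of about $nh$ bits that serves all profiles. Fix $\epsilon\in(0,1)$, and let
\[
\mc V=\Big\{v\in\{0,\epsilon,2\epsilon,\dots\}^L:\ \sum_\ell v_\ell\le h+2L\epsilon\Big\}.
\]
Set
\begin{equation}
J=|\mc V|,\qquad K=\lceil h^2/\epsilon^3\rceil,\qquad D=JK,\qquad N=\lceil1/\epsilon\rceil .
\end{equation}
Let $v^{(1)},\dots,v^{(D)}$ run through $\mc V$ cyclically, so that any $J$ consecutive terms exhaust $\mc V$. The blocklength is $n=\nu N^D$, where the integer $\nu$ will be taken large with all other parameters fixed.

\subsubsection*{The tree of intervals}
For $0\le j\le D$, divide the $n$ positions into $N^j$ consecutive intervals of length $n_j=\nu N^{D-j}$. These are the intervals of \emph{depth} $j$. Each interval of depth $j<D$ is the parent of $N$ children of depth $j+1$. If a child $I$ is not the last child of its parent, then $I^+$ denotes the sibling immediately to its right.

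Put $q=\lceil\nu(h+(2L+1)\epsilon)\rceil$. The syndrome will consist of $qN^D$ bits. We divide these bits in the same way, so that each interval of depth $j$ owns a \emph{slot} of $qN^{D-j}$ bits, and the slot of a parent is the union of the slots of its children.

\subsubsection*{The syndrome}
For $1\le j\le D$, let $(\sigma^{(j)},\tau^{(j)})$ be the pair from Proposition~\ref{prop:mq} that resolves
\begin{equation}
\label{eq:class}
S^{n_j}[n_jv^{(j)}]=\{w\in S^{n_j}:\pi(w)\le v^{(j)}\}.
\end{equation}
Since $n_j\ge\nu$, for large $\nu$ the first bound in \eqref{eq:mqsize} is at most $n_j(h+(2L+1)\epsilon)\le qN^{D-j}$. We may thus represent the values of $\sigma^{(j)}$ by distinct binary strings that fill a slot of depth $j$.

Define the \emph{layer} $\lambda_j(x)\in\{0,1\}^{qN^D}$ as follows. In the slot of each interval $I$ of depth $j$, write $\sigma^{(j)}(x_{I^+})$, or write zeros if $I$ is a last child. The syndrome is the bitwise modulo-two sum
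\begin{equation}
\label{eq:sum}
\sigma(x)=\lambda_1(x)\oplus\lambda_2(x)\oplus\cdots\oplus\lambda_D(x).
\end{equation}
Fig.~\ref{fig:layers} shows a small example. The shift by one sibling is what allows the layers to be separated.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{r|c|c|c|c|c|c|c|c|c|}
\cline{2-10}
$\lambda_1$ & \multicolumn{3}{c|}{$\sigma^{(1)}(x_{I_2})$} & \multicolumn{3}{c|}{$\sigma^{(1)}(x_{I_3})$} & \multicolumn{3}{c|}{$0$}\\
\cline{2-10}
$\lambda_2$ & $\sigma^{(2)}(x_{I_{12}})$ & $\sigma^{(2)}(x_{I_{13}})$ & $0$ & $\sigma^{(2)}(x_{I_{22}})$ & $\sigma^{(2)}(x_{I_{23}})$ & $0$ & $\sigma^{(2)}(x_{I_{32}})$ & $\sigma^{(2)}(x_{I_{33}})$ & $0$\\
\cline{2-10}
\end{tabular}
\caption{The layers for $N=3$ and $D=2$, where $I_{a1},I_{a2},I_{a3}$ are the children of $I_a$. To use $\lambda_1$, the decoder visits $I_1,I_2,I_3$ in this order. To use $\lambda_2$, it visits $I_3,I_2,I_1$ and works from left to right inside each.}
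\label{fig:layers}
\end{figure}

\begin{lemma}
\label{lem:extract}
Let $I$ be an interval of depth $j\ge1$ that is not the last child of its parent $P$. Then $\sigma^{(j)}(x_{I^+})$ is determined by $\sigma(x)$, $x_I$, and the symbols of $x$ to the right of $P$.
\end{lemma}

\begin{IEEEproof}
Restrict \eqref{eq:sum} to the slot of $I$. Layer $j$ contributes $\sigma^{(j)}(x_{I^+})$.

A layer $i>j$ contributes zeros and strings $\sigma^{(i)}(x_{U^+})$, where $U\subset I$ has depth $i$. The parent of $U$ is contained in $I$, so $U^+\subset I$. This contribution is thus a function of $x_I$.

A layer $i<j$ contributes zeros or a fixed portion of $\sigma^{(i)}(x_{U^+})$, where $U$ is the interval of depth $i$ containing $I$. Since $U\supseteq P$, the interval $U^+$ lies to the right of $P$.

All layers other than layer $j$ can therefore be computed in this slot and subtracted.
\end{IEEEproof}

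\subsubsection*{The helper}
Given $z\in S^n$, call an interval $I$ of depth $j\ge1$ \emph{matched} if $\pi(z_I)\le v^{(j)}$, that is, if $z_I$ belongs to the set \eqref{eq:class}. The helper chooses a depth for each part of the block so that almost all intervals at the chosen depths are matched. The next lemma, proved in Appendix~\ref{app:scale}, shows that this is always possible.

\begin{lemma}
\label{lem:scale}
For every $z\in S^n$ there is a partition $\mc P$ of the block into tree intervals of depth less than $D$ such that the unmatched children of the members of $\mc P$ have total length at most $\epsilon n$.
\end{lemma}

The children of the members of $\mc P$ also partition the block. Call such a child \emph{exceptional} if it is unmatched or is the first child of its parent. The exceptional children have total length at most $\epsilon n+n/N\le2\epsilon n$. The label $\tau(z)$ consists of three parts:
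\begin{enumerate}
\item the partition $\mc P$ and the set of exceptional children;
\item the noise $z_I$ on each exceptional child $I$;
\item the value $\tau^{(j)}(z_I)$ for each other child $I$, where $j$ is the depth of $I$.
\end{enumerate}
The tree has at most $2N^D$ intervals, so the first part takes at most $4N^D$ bits. The third part has at most $N^D$ entries. Hence, for large $\nu$,
\begin{equation}
\label{eq:labelsize}
\log|\mc T|\le4N^D+\big(2\epsilon n+N^D\lceil\sqrt n\rceil\big)\log A\le3\epsilon n\log A .
\end{equation}

\subsubsection*{The decoder}
The decoder knows $y=x+z$, $\sigma(x)$, and $\tau(z)$. It visits the members of $\mc P$ from \emph{right to left}. Within each member $P$, it visits the children from \emph{left to right}. We claim that it recovers $z$, and hence $x=y-z$, on each child that it visits.

On an exceptional child the noise is read from the label. Any other child has the form $I^+$, say of depth $j$. By induction, the decoder already knows $x_I$ and all of $x$ to the right of $P$. By Lemma~\ref{lem:extract} it obtains $\sigma^{(j)}(x_{I^+})$. It also knows $y_{I^+}$ and $\tau^{(j)}(z_{I^+})$. Since $I^+$ is matched, these three values determine $z_{I^+}$. This proves the claim, so $(\sigma,\tau)$ resolves $S^n$.

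We summarize the construction as follows.

\begin{proposition}
\label{prop:super}
For all $n$, the set $S^n$ is resolved by a pair with $\log|\Sigma|\le nh+o(n)$ and $\log|\mc T|=o(n)$.
\end{proposition}

\begin{IEEEproof}
For large $\nu$, the pair above has syndrome rate $q/\nu\le h+(2L+2)\epsilon$ and label rate at most $3\epsilon\log A$. Fix such a pair and call its blocklength $n_\epsilon$. For general $n$, apply it to $\lfloor n/n_\epsilon\rfloor$ consecutive blocks and put the remaining noise symbols in the label. This adds at most $n_\epsilon\log A$ bits. Now let $\epsilon$ tend to zero slowly enough that $n_\epsilon/n\to0$.
\end{IEEEproof}

\begin{theorem}
\label{thm:dec}
For every finite abelian group $G$, every noise support $S$, and every $R_h\ge0$,
\[
C_{0,\sf dec}(R_h)=\min\left\{\log A,\ \log\frac{A}{|S|}+R_h\right\}.
\]
\end{theorem}

\begin{IEEEproof}
The converse is Proposition~\ref{prop:count}. For achievability, let $k=\min\{n,\lfloor nR_h/h\rfloor\}$. The helper describes the first $k$ noise symbols exactly, which takes $kh\le nR_h$ bits. On the other $n-k$ positions we use Proposition~\ref{prop:super}. This resolves $S^n$ with $nR_h+o(n)$ label bits and $n(h-R_h)^++o(n)$ syndrome bits. The largest fiber of the syndrome map is a zero-error codebook of rate at least $\log A-(h-R_h)^+-o(1)$.
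\end{IEEEproof}

\begin{remark}
At $R_h=0$, the theorem is a statement about approximate tilings. For every nonempty subset $S$ of a finite abelian group $G$, there is a set $\mc C\subseteq G^n$ with $|\mc C||S|^n\ge|G|^n2^{-o(n)}$, and a partition of $S^n$ into $2^{o(n)}$ parts, such that the translates of any one part by $\mc C$ are pairwise disjoint. The same $\mc C$ works for all parts.
\end{remark}

\section{Modulo-Additive Channel with Encoder Assistance}
\label{sec:enc}

\subsection{MQ Coding}

With encoder assistance the helper can tell the encoder the profile, so superposition is unnecessary. The encoder must instead pass the label on to the decoder. It does so over a short header whose noise it has been told and can subtract. The resulting code corrects every noise sequence of bounded empirical entropy.

\begin{proposition}
\label{prop:enc}
Let $h_0\ge0$ and $R_h\ge0$. There are encoder-assisted codes with
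\[
\log|\mc M|\ge n\big(\log A-(h_0-R_h)^+\big)-O(\sqrt n),\qquad\log|\mc T|\le nR_h+O(\sqrt n)
\]
that decode correctly for every message and every $z\in G^n$ with $\hat H(z)\le h_0$.
\end{proposition}

\begin{IEEEproof}
For a word $w$ of length $k\le n$, put $\eta(w)=k\hat H(w)$, with $\eta=0$ for the empty word. We use three facts.
\begin{enumerate}
\item By concavity of entropy, $\eta(w)+\eta(w')\le\eta(ww')$ for a concatenation $ww'$.
\item At most $(n+1)^A2^s$ words of a given length have $\eta\le s$ \cite[Ch.~2]{CK}.
\item Appending a symbol to a word of length $k<n$ increases $\eta$ by at most $(k+1)\log(k+1)-k\log k\le\log n+2$. This follows from $\eta(w)=k\log k-\sum_ak_a\log k_a$, where $k_a$ counts the occurrences of $a$.
\end{enumerate}

Take $n$ large. Reserve $2\lceil\sqrt n\rceil$ positions for the header, and let $n'$ be the number of remaining positions. Suppose $\hat H(z)\le h_0$. Write the noise on the remaining positions as $uw$, where $u$ is the longest prefix with $\eta(u)\le nR_h$. Let $k$ be the length of $u$. If $w$ is nonempty, then $\eta(u)>nR_h-\log n-2$ by fact~3. Fact~1 then gives
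\[
\eta(w)\le s:=n(h_0-R_h)^++\log n+2 .
\]
So $w$ lies in $B_k=\{w'\in G^{n'-k}:\eta(w')\le s\}$, and $\log|B_k|\le s+A\log(n+1)$.

Let $b$ be the profile $c(w;B_k)$ with each coordinate rounded up to an integer. Then $w\in B_k[b]$ and $\sum_\ell b_\ell\le\log|B_k|+L$. For each pair $(k,b)$ that can occur, fix in advance a pair $(\sigma_{k,b},\tau_{k,b})$ from Proposition~\ref{prop:mq} and a largest fiber $\mc C_{k,b}$ of $\sigma_{k,b}$. If $w$ is empty, these objects are trivial. Uniformly in $(k,b)$,
\[
|G^k\times\mc C_{k,b}|\ge A^{n'}2^{-s-O(\sqrt n)} .
\]
We can therefore fix one message set $\mc M$ of the stated size, together with an injection of $\mc M$ into $G^k\times\mc C_{k,b}$ for each $(k,b)$.

The \emph{control word} $(k,b,\tau_{k,b}(w))$ takes at most $(n+1)(n\log A+2)^LA^{\lceil\sqrt n\rceil}$ values, so it fits in the header. The helper sends the encoder the control word, the header noise, and $u$. By fact~2 this takes $nR_h+O(\sqrt n)$ bits.

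The encoder maps its message to $(a,x)\in G^k\times\mc C_{k,b}$. It transmits the control word minus the header noise, followed by $a-u$ and then $x$. The decoder receives the control word, $a$, and $x+w$. It knows $\sigma_{k,b}(x)$, which is constant on $\mc C_{k,b}$. It thus recovers $w$, then $x$, and then the message.
\end{IEEEproof}

Every $z\in S^n$ has $\hat H(z)\le h$. Taking $h_0=h$ and using Proposition~\ref{prop:count} gives the second capacity theorem.

\begin{theorem}
\label{thm:enc}
For every finite abelian group $G$, every noise support $S$, and every $R_h\ge0$, we have $C_{0,\sf enc}(R_h)=C^*(R_h)$.
\end{theorem}

\subsection{Reliability Function}

Let $P_e^{(n)}$ be the error probability for a uniformly distributed message. The reliability function $E(R,R_h)$ is the supremum of $\liminf_n-\frac1n\log P_e^{(n)}$ over sequences of encoder-assisted codes with rate at least $R$ and help rate at most $R_h$. By Theorem~\ref{thm:enc}, it is infinite for $R<C^*(R_h)$. Above this rate, Proposition~\ref{prop:enc} gives the following result, proved in Appendix~\ref{app:exp}.

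\begin{theorem}
\label{thm:exp}
For $R_h\ge0$ and $C^*(R_h)<R<\log A$,
\begin{equation}
\label{eq:exp}
E(R,R_h)=\min\big\{\mathsf{KL}(Q\|Q_Z):\ H(Q)\ge\log A-R+R_h\big\}.
\end{equation}
\end{theorem}

\begin{remark}
The right-hand side of \eqref{eq:exp} is the sphere-packing exponent of the unassisted channel at rate $R-R_h$. Upper bounds of this kind appear in \cite{Merhav}. The new point is that the bound is attained over the whole range. For example, take a binary symmetric channel with crossover probability $\delta\in(0,\frac12)$. As $R\downarrow0$, the exponent with zero-rate help tends to $-\log\big(2\sqrt{\delta(1-\delta)}\big)$, which is twice the limit without help \cite{SGB}.
\end{remark}

\section{Noise with Memory}
\label{sec:memory}

Because Theorems~\ref{thm:dec} and~\ref{thm:enc} hold for all finite abelian groups, they apply to blocks of symbols. Let $\{Z_i\}$ be any stationary process on $G$, and let $S_n$ be the support of $(Z_1,\dots,Z_n)$. A zero-error code must now correct every $z\in S_n$. Stationarity gives $S_{n+n'}\subseteq S_n\times S_{n'}$, so the limit $h_\infty=\lim_n\frac1n\log|S_n|$ exists. Examples include finite-state noise and noise with a bounded number of errors in every window of a fixed length.

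\begin{corollary}
\label{cor:memory}
For stationary noise, the zero-error capacity with either kind of assistance is $\log A-(h_\infty-R_h)^+$.
\end{corollary}

\begin{IEEEproof}
The proof of Proposition~\ref{prop:count}, with $S_n$ in place of $S^n$, gives the converse. For achievability, fix $k$ and group the symbols into blocks of length $k$, leaving fewer than $k$ positions unused. Each block of noise lies in $S_k$. Apply Theorem~\ref{thm:dec} or~\ref{thm:enc} to the group $G^k$, the support $S_k$, and the help rate $kR_h$. This achieves $\log A-(\frac1k\log|S_k|-R_h)^+$ bits per channel use. Let $k\to\infty$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:concl}

The zero-error capacity of a modulo-additive channel with a helper equals the volume bound for every alphabet, with the help given to either terminal. Together with \cite{LY}, this shows that feedback does not increase it. MQ makes the ambiguity at each digit independent of the codeword, and superposition across time scales lets one codebook serve every division of the noise among the digits.

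Two questions are not settled here. The first is whether \eqref{eq:exp} also holds with decoder assistance over composite alphabets. The second is how many bits of help are needed to approach $C^*(0)$ at the decoder, where our construction gives only $o(n)$, compared with $O(\sqrt n)$ at the encoder.

\appendices

\section{Proof of Lemma~\ref{lem:hash}}
\label{app:hash}

We follow the argument of \cite{ZP}. Let $k$ be the least integer with $p^k>2^\beta A^r$, so that $p^k\le p\,2^\beta A^r$. Draw $\mf H$ uniformly from $\mb F_p^{k\times n}$.

If $f_0,\dots,f_r$ are affinely independent, then the $r$ vectors $\mf H(f_i-f_0)$ are independent and uniform. So $\mf Hf_0=\cdots=\mf Hf_r$ has probability $p^{-kr}$. The number of such tuples contained in a member of the family is at most $\sum_F|F|^{r+1}\le A^n2^{\beta r}$. The probability that $\mf H$ is constant on at least one of them is thus at most
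\[
A^n\big(2^\beta p^{-k}\big)^r<A^{n-r^2}\le1 .
\]
Choose $\mf H$ for which this does not happen. Every nonempty set $\{f\in F:\mf Hf=s\}$ then has affine dimension less than $r$, and so has at most $p^r$ elements.

\section{Proof of Lemma~\ref{lem:scale}}
\label{app:scale}

Fix $z\in S^n$. Choose one of the $n$ positions uniformly at random, let $U_j$ be the interval of depth $j$ that contains it, and put $\Pi_j=\pi(z_{U_j})$. By \eqref{eq:pi}, the value of $\pi$ on a parent is the average of its values on the children. Hence $\Pi_0,\dots,\Pi_D$ is a martingale with respect to $U_0,\dots,U_D$. Also $\|\Pi_j\|\le h$. Orthogonality of the increments gives
\[
\sum_{i=1}^{K}\mb E\|\Pi_{iJ}-\Pi_{(i-1)J}\|^2=\mb E\|\Pi_D\|^2-\|\Pi_0\|^2\le h^2 .
\]
So there is a depth $j_0\in\{0,J,\dots,D-J\}$ with
\begin{equation}
\label{eq:quiet}
\mb E\|\Pi_{j_0+J}-\Pi_{j_0}\|^2\le h^2/K\le\epsilon^3 .
\end{equation}

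For each interval $U$ of depth $j_0$, define $v(U)$ by $v_\ell(U)=\epsilon\lceil\pi_\ell(z_U)/\epsilon\rceil+\epsilon$. Then
\begin{equation}
\label{eq:margin}
\pi_\ell(z_U)+\epsilon\le v_\ell(U)\le\pi_\ell(z_U)+2\epsilon ,
\end{equation}
so $v(U)\in\mc V$. Hence there is a depth $j(U)\in\{j_0+1,\dots,j_0+J\}$ with $v^{(j(U))}=v(U)$. Let $\mc P$ consist, for each $U$, of all intervals of depth $j(U)-1$ contained in $U$. This is a partition of the block into tree intervals of depth less than $D$.

Condition on $U_{j_0}=U$, and write $j=j(U)$. The random position lies in the child $U_j$ of a member of $\mc P$. If this child is unmatched, then $\|\Pi_j-\Pi_{j_0}\|>\epsilon$ by \eqref{eq:margin}. By Markov's inequality and conditional orthogonality of the increments, this event has conditional probability at most
\[
\epsilon^{-2}\,\mb E\big[\|\Pi_j-\Pi_{j_0}\|^2\,\big|\,U_{j_0}=U\big]\le\epsilon^{-2}\,\mb E\big[\|\Pi_{j_0+J}-\Pi_{j_0}\|^2\,\big|\,U_{j_0}=U\big].
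\]
Averaging over $U$ and using \eqref{eq:quiet}, we find that at most a fraction $\epsilon$ of the positions lie in unmatched children.

\section{Proof of Theorem~\ref{thm:exp}}
\label{app:exp}

Put $h_0=\log A-R+R_h$, and let $E^*$ be the right-hand side of \eqref{eq:exp}. The assumptions on $R$ give $R_h<h_0<h$. We use the standard estimates for types \cite[Ch.~2]{CK}: there are at most $(n+1)^A$ types, and the class of a type $Q$ has size $2^{nH(Q)}$ and probability $2^{-n\mathsf{KL}(Q\|Q_Z)}$, each up to a factor between $(n+1)^{-A}$ and $1$.

The codes of Proposition~\ref{prop:enc} have rate at least $R$ and help rate at most $R_h$, and they satisfy
\[
P_e^{(n)}\le\Pr\{\hat H(Z^n)>h_0\}\le(n+1)^A2^{-nE^*}.
\]
Hence $E(R,R_h)\ge E^*$.

For the converse, take any sequence of codes with rate at least $R$ and help rate at most $R_h$. Let $Q$ be a distribution on $S$ with $H(Q)>h_0$. Let $B_n$ be the class of a type $Q_n$ on $S$, where $Q_n\to Q$. Since $R+H(Q)>\log A+R_h$, we have $|\mc M||B_n|\ge2A^n|\mc T|$ for large $n$. By Proposition~\ref{prop:count}, at least half of the pairs in $\mc M\times B_n$ are decoded incorrectly. These pairs are equally likely, so
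\[
P_e^{(n)}\ge\tfrac12\Pr\{Z^n\in B_n\}\ge\tfrac12(n+1)^{-A}2^{-n\mathsf{KL}(Q_n\|Q_Z)} .
\]
Thus $E(R,R_h)\le\mathsf{KL}(Q\|Q_Z)$.

Finally, let $Q^*$ attain the minimum in \eqref{eq:exp}. The uniform distribution $Q_S$ on $S$ is feasible, so $E^*$ is finite and $Q^*$ is supported on $S$. For $\alpha\in(0,1)$, the mixture $Q=(1-\alpha)Q^*+\alpha Q_S$ has $H(Q)\ge(1-\alpha)h_0+\alpha h>h_0$. Letting $\alpha\downarrow0$ gives $E(R,R_h)\le E^*$.

\end{document}
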